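# The Degrees-of-Freedom Region of Wireless X Networks with Relays and Feedback, and Their Fading Capacity Region within a Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Cadambe and Jafar gave an outer bound on the degrees-of-freedom (DoF) region of a network with $S$ sources, $D$ destinations, relays, feedback and full-duplex operation. They showed that it yields the correct sum DoF, $SD/(S+D-1)$. We prove that their entire region is achievable. We also extend it to arbitrary multicast message sets, to any topology in which each message has direct links to its destinations, and to terminals with $A$ antennas each. The result holds for continuous fading and for almost all constant channels. For regular fading laws, including Rayleigh and Rician fading, we replace the error $o(\log\mathrm{SNR})$ by $O(1)$ for the whole capacity region. Finally, we show that the $K$-node reciprocal full-duplex network has exactly $K(K-1)/(2K-3)$ DoF, closing the gap left by Cadambe and Jafar.

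## 1. Previous results and what is new

In an $S\times D$ X network, each source $p$ has an independent message for each destination $q$. Write $d_{qp}$ for its DoF. For single-antenna nodes, the main theorem of Cadambe and Jafar [1] says that

$$
\sum_{q'}d_{q'p}+\sum_{p'}d_{qp'}-d_{qp}\le 1\qquad\text{for all }q,p, \tag{1}
$$

even with relays, feedback, noisy cooperation and full-duplex operation. To my knowledge, the best previous results are as follows.

* **Sum DoF.** The value $SD/(S+D-1)$ is achieved for time-varying channels in [2] and for almost all constant channels in [3]. With $A$ antennas per node it is multiplied by $A$ [4].
* **DoF region.** Wang [5] gave inner bounds and showed that (1) is tight when there are two receivers. He left the general region open, as well as the case of general message demands. The multicast region is known when each transmitter has only one message [6]. The symmetric DoF of a multicast X network is found in [7].
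* **Bounded gaps.** The sum capacity of time-varying X networks is known within $O(1)$ when $\min(S,D)=2$ [2]. For the constant $2\times2$ X channel, a constant gap is known outside an outage set [8]. For interference channels, ergodic alignment [9] achieves half the interference-free rates under a symmetry assumption on the fading.
* **The $K$-node full-duplex network.** When each node has a message for every other node, the sum DoF lies between $K/2$ and $K(K-1)/(2K-3)$ [1, Theorem 2].

This paper proves the following.

1. The region (1) is the exact DoF region for all $S$ and $D$.
2. The same type of inequality gives the exact region for arbitrary message sets and single-hop topologies, with $A$ antennas per terminal.
3. Under regular fading, the whole capacity region is determined within $O(1)$. No symmetry of the fading law is needed.
4. The $K$-node full-duplex network has exactly $K(K-1)/(2K-3)$ DoF, including when its channels are reciprocal.

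**Method and credit.** We first construct an artificial channel, whose gains are rational functions of a parameter $x$, on which polynomial interpolation meets the outer bound exactly. This construction has the Cauchy–Vandermonde structure of cross-subspace alignment, which was developed for private information retrieval and coded computation [10, 11].

We then show that the true channel can simulate the artificial one. For constant channels we use a change of variables, followed by the monomial constellations of real interference alignment [3], which descend from [12]. For fading channels we group time slots, as in ergodic alignment [9], but a multiscale decomposition of the fading law replaces the symmetry used there.

The converse is the argument of [1], adapted to our more general model. The new contribution is achievability.

## 2. Model and theorem

Logarithms are natural. Vectors carry the Euclidean norm, matrices the operator norm, and signed measures the total variation norm.

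### 2.1 The network

There is a finite set $\mathcal V$ of full-duplex nodes and a finite set $\mathcal M$ indexing independent uniform messages $W_m$. Each message has one source and a nonempty set of destinations that does not contain the source.

Let $\mathrm{Out}(p)$ be the set of messages with source $p$, and $\mathrm{In}(q)$ the set of messages wanted by $q$. A node may be both a source and a destination. Sources and destinations have $A$ antennas each. The other nodes are relays and may have any finite number of antennas.

At time $i$,

$$
Y_q(i)=\sum_{p\in\mathcal V}H_{qp}(i)X_p(i)+Z_q(i).
$$

The noises are independent $\mathcal{CN}(0,I)$ vectors. The block matrices $\mathbf H(i)=(H_{qp}(i))$ are i.i.d. in time and independent of the messages and noise. A constant channel is a special case.

Consider the pairs $(q,p)$ with $q\ne p$, $\mathrm{In}(q)\neq\emptyset$ and $\mathrm{Out}(p)\ne\emptyset$. The *topology* is a subset $\mathcal E$ of these pairs, and $H_{qp}=0$ for the rest of them. We assume that

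$$(q,p)\in\mathcal E\quad\text{whenever}\quad\mathrm{Out}(p)\cap\mathrm{In}(q)\ne\emptyset .$$

All remaining channel matrices, including relay links and self-interference, are arbitrary. Throughout, we assume that $H_e$ is almost surely invertible for $e\in\mathcal E$ and that

$$
\mathbb E\log(1+\|\mathbf H\|^2)<\infty,\qquad \mathbb E\log(1+\|H_e^{-1}\|^2)<\infty\quad(e\in\mathcal E). \tag{2}
$$

A code of length $n$ obeys the following rules.

* The input $X_p(i)$ may depend on the messages of $p$, on the past outputs of all nodes, and on the whole channel sequence $\mathbf H^n$.
* Node $q$ decodes from $Y_q^n$, its own messages and $\mathbf H^n$. As in [1], decoders do not see other nodes' outputs.
* The total power satisfies $\frac1n\sum_{i,p}\mathbb E\|X_p(i)\|^2\le\rho$.

Let $\mathcal C(\rho)$ be the closure of the set of rate vectors achievable with vanishing error probability. Define the polytope

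$$
\mathcal P=\Big\{d\in\mathbb R_{\ge0}^{\mathcal M}:\ \sum_{m\in\mathrm{Out}(p)\cup\mathrm{In}(q)}d_m\le1\ \text{ for all }(q,p)\in\mathcal E\Big\}.
$$

### 2.2 Two settings

We treat two settings together. In each, $\mathcal F$ denotes the set of links whose matrices are free parameters.

* **General setting.** Put $\mathcal F=\mathcal E$ and $\mathcal P_*=\mathcal P$.
* **Reciprocal setting.** Here $\mathcal E$ consists of both orientations of the edges of a graph. There is one unicast message from $p$ to $q$ for each $(q,p)\in\mathcal E$, and $H_{pq}=H_{qp}^{\mathsf T}$. Let $\mathcal F$ contain one orientation of each edge, and put $\mathcal P_*=\{d\in\mathcal P:d_{qp}=d_{pq}\text{ for all }(q,p)\in\mathcal E\}$.

Let $\mu$ be the law of $H=(H_e)_{e\in\mathcal F}$ on $\Omega=(\mathbb C^{A\times A})^{\mathcal F}$. For $\theta\in\mathbb R^{\mathcal F}$, define the scaling

$$\tau_\theta H=(\exp(\theta_e)H_e)_{e\in\mathcal F}.$$

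It acts on measures by push-forward. For a finite measure $\sigma$ on $\Omega$, put

$$
\omega_\sigma(\delta)=\sup_{\|\theta\|_\infty\le\delta}\|\tau_\theta\sigma-\sigma\|.
$$

Call $\mu$ **regular** if, for some $K_0,\gamma>0$,

$$
\omega_\mu(\delta)\le K_0\big(\log(1/\delta)\big)^{-1-\gamma}\qquad\text{for }0<\delta\le \exp(-1). \tag{3}
$$

This is a mild condition. Suppose that $\mu$ has a $C^1$ density $\psi$ with $\int\|h\|\,\|\nabla\psi(h)\|\,dh<\infty$. The derivative of the density of $\tau_\theta\mu$ with respect to $\theta_e$ then has $L^1$ norm at most $2A^2+\int\|h\|\,\|\nabla\psi(h)\|\,dh$. Hence $\omega_\mu(\delta)=O(\delta)$. In particular, every nondegenerate Gaussian law is regular, whatever its mean and correlations.

### 2.3 Results

**Theorem 1.** In either setting, the following hold.

**(a)** There is a constant $\Gamma$ such that $\mathcal C(\rho)\subseteq(A\log\rho+\Gamma)\,\mathcal P$ for all $\rho\ge1$.

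**(b)** For Lebesgue-almost every constant channel $H\in\Omega$,
$$\mathcal C(\rho)\supseteq\big(A\log\rho-o(\log\rho)\big)\,\mathcal P_*.$$

**(c)** The inclusion in (b) also holds for every fading law $\mu$ with a density.

**(d)** If $\mu$ is regular, there is a constant $\Gamma'$ such that
$$\mathcal C(\rho)\supseteq(A\log\rho-\Gamma')^+\,\mathcal P_*\qquad\text{for all }\rho\ge1.$$

The codes in (b)–(d) use no relaying and no output feedback. Their encoders need only causal channel knowledge.

In the general setting, the DoF region is therefore exactly $A\mathcal P$ in each of the cases (b)–(d).

**Corollary 2.** Consider the $S\times R\times D$ network of [1], under any of the hypotheses (b)–(d). Its DoF region is exactly the set of nonnegative solutions of (1). Under regular fading its sum capacity is

$$\frac{SD}{S+D-1}\log\rho+O(1).$$

Moreover, under regular fading, relays, feedback, noisy cooperation and full-duplex operation together enlarge the capacity region by at most a bounded amount in each coordinate.

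*Proof.* Here $A=1$ and $\mathcal P$ is given by (1). Adding the $SD$ inequalities gives $(S+D-1)\sum d_{qp}\le SD$. Equality holds at $d_{qp}=1/(S+D-1)$. Apply Theorem 1. ∎

**Corollary 3.** For $K\ge2$, consider the $K$-node fully connected full-duplex network with a message for each ordered pair of nodes. In either setting, and under any of the hypotheses (b)–(d), its sum DoF is exactly

$$A\,\frac{K(K-1)}{2K-3}.$$

Under regular fading, its sum capacity is this number times $\log\rho$, plus $O(1)$.

*Proof.* Each message appears in $2K-3$ of the $K(K-1)$ constraints, so $\sum d_{qp}\le K(K-1)/(2K-3)$ on $\mathcal P$. Each constraint contains $2K-3$ messages, so the point $d_{qp}=1/(2K-3)$ lies in $\mathcal P_*$. Apply Theorem 1. ∎

## 3. The interpolation identity

The region $\mathcal C(\rho)$ is convex by time sharing, and it is closed under decreasing rates. It therefore suffices to prove (b)–(d) at each of the finitely many vertices of $\mathcal P_*$. These vertices are rational.

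Fix a nonzero vertex and write it as $d_m=k_m/T$, with integers $k_m\ge0$ and $T\ge2$. Put

$$
a_p=\sum_{m\in\mathrm{Out}(p)}k_m,\qquad b_q=\sum_{m\in\mathrm{In}(q)}k_m,\qquad k_{qp}=\sum_{m\in\mathrm{Out}(p)\cap\mathrm{In}(q)}k_m .
$$

Membership in $\mathcal P$ means that

$$
a_p+b_q-k_{qp}\le T\qquad\text{for }(q,p)\in\mathcal E. \tag{4}
$$

Assign to each message $m$ a set $\Lambda_m$ of $k_m$ negative integers.

* In the general setting, take all these sets to be disjoint.
* In the reciprocal setting, give the same set to the two opposite messages on an edge, and disjoint sets to different edges.

In both settings, the sets belonging to any one $\mathrm{Out}(p)$ are pairwise disjoint. So are the sets belonging to any one $\mathrm{In}(q)$.

A *stream* is a pair $(m,z)$ with $z\in\Lambda_m$. We split message $m$ into its $k_m$ streams and aim to give each stream $A/T$ DoF. Define the integer polynomials

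$$
Q_{qp}(x)=\prod_{m\in\mathrm{Out}(p)\cap\mathrm{In}(q)}\ \prod_{z\in\Lambda_m}(x-z),\qquad \Pi_q(x)=\prod_{p:(q,p)\in\mathcal E}Q_{qp}(x).
$$

Empty products equal $1$. The polynomial $Q_{qp}$ has degree $k_{qp}\le T$. The polynomial $\Pi_q$ has degree $b_q$ and simple roots. In the reciprocal setting, $Q_{qp}=Q_{pq}$.

For a stream $(m,z)$ with source $p$, let $\ell_{m,z}(x)=\prod(x-z')$, where the product runs over all other streams $(m',z')$ with source $p$.

**Lemma 4.** Let the symbols $u_{m,z}$ be vectors of length $A$, and let $C_{qp}$ be $A\times A$ matrices, all over a commutative ring. Set

$$
f_p(x)=\sum_{m\in\mathrm{Out}(p)}\sum_{z\in\Lambda_m}\ell_{m,z}(x)\,u_{m,z},\qquad
g_q(x)=\sum_{p:(q,p)\in\mathcal E}\frac{\Pi_q(x)}{Q_{qp}(x)}\,C_{qp}f_p(x).
$$

Then $g_q$ is a vector polynomial of degree less than $T$. If $m\in\mathrm{Out}(p)\cap\mathrm{In}(q)$ and $z\in\Lambda_m$, then

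$$
g_q(z)=\lambda_{q,m,z}\,C_{qp}\,u_{m,z}, \tag{5}
$$

where $\lambda_{q,m,z}$ is a nonzero integer that does not depend on the symbols or the matrices.

*Proof.* The summand of $g_q$ indexed by $p$ has degree at most $(b_q-k_{qp})+(a_p-1)$. By (4), this is at most $T-1$.

Now let $m,z,p,q$ be as stated. For $p'\ne p$, the polynomial $\Pi_q/Q_{qp'}$ is divisible by $Q_{qp}$, so it vanishes at $z$. Also $f_p(z)=\ell_{m,z}(z)u_{m,z}$. Hence (5) holds with

$$\lambda_{q,m,z}=(\Pi_q/Q_{qp})(z)\;\ell_{m,z}(z).$$

Both factors are nonzero by the disjointness of the sets $\Lambda_m$ within $\mathrm{In}(q)$ and within $\mathrm{Out}(p)$. ∎

To see why this meets the outer bound, imagine that link $(q,p)$ has gain $C_{qp}/Q_{qp}(x)$ and that $p$ sends $f_p(x)$. Divide $f_p$ by $Q_{qp}$. The remainder carries exactly the symbols that $q$ wants from $p$. The quotient is interference, and it is a polynomial of degree less than $a_p-k_{qp}$.

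These interference spaces are nested as $p$ varies. Receiver $q$ therefore needs only $b_q+\max_p(a_p-k_{qp})$ dimensions per antenna, which is the quantity bounded in (4).

In the next two sections, nodes without messages to send stay silent. Every input depends only on the node's own messages and the channel states, so each receiver can subtract its self-interference. Thus only the links in $\mathcal E$ matter.

## 4. Constant channels: proof of Theorem 1(b)

We use the following consequence of a theorem of Kleinbock.

**Theorem** ([13, Theorem 1.1]). Let $\phi_1,\dots,\phi_{N-1}$ be holomorphic functions on $\mathbb C^s$ such that $1,\phi_1,\dots,\phi_{N-1}$ are linearly independent over $\mathbb R$. For almost every $w\in\mathbb C^s$ and every $v>(N-2)/2$, the inequality

$$\Big|n_0+\sum_{i\ge1}n_i\phi_i(w)\Big|\le\big(\max_{i\ge1}|n_i|\big)^{-v}$$

has only finitely many integer solutions with $(n_1,\dots,n_{N-1})\ne0$.

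**Step 1: a Diophantine bound.** Let $c=(c_1,\dots,c_J)$ be $J=A^2|\mathcal F|$ indeterminates, arranged as matrices $C_e$ for $e\in\mathcal F$. In the reciprocal setting, define the reverse matrices by transposition. Each $\det C_e$ is a nonzero element of the integral domain $\mathbb Z[c]$.

For $L\ge1$, let $\mathcal G_L$ be the set of polynomials in $\mathbb Z[x,c]$ of degree less than $T$ in $x$ and at most $L$ in each $c_j$. It is spanned by

$$N=T(L+1)^J$$

monomials, one of which is $1$. Write $\operatorname{ht}(G)$ for the largest absolute value of a coefficient of $G$.

Apply Kleinbock's theorem to these monomials with $v=N/2$. Almost every point is a zero of no nonzero integer polynomial, so the finitely many exceptions can be absorbed into a constant. Thus almost every $w\in\mathbb C\times\Omega$ has the following property: for every $L$ there is $\kappa(w,L)>0$ such that

$$
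|G(w)|\ge\kappa(w,L)\operatorname{ht}(G)^{-N/2}\qquad\text{for all }G\in\mathcal G_L\setminus\{0\}. \tag{6}
$$

Call such a point $w$ *good*.

**Step 2: a change of variables.** Let $\Xi$ be the set of complex numbers at which no $Q_e$ vanishes. The map

$$(\xi,H)\longmapsto w=\big(\xi,\ (Q_e(\xi)H_e)_{e\in\mathcal F}\big)$$

is a diffeomorphism of $\Xi\times\Omega$, so the preimage of a null set is null. By Fubini's theorem, for almost every $H$ there is $\xi\in\Xi$ for which $w$ is good.

Fix such $H$, $\xi$ and $w$. Then

$$
H_e=\frac{C_e(w)}{Q_e(\xi)}\qquad\text{for every }e\in\mathcal E. \tag{7}
$$

In the reciprocal setting, (7) holds on the reverse links because $Q_{pq}=Q_{qp}$.

**Step 3: encoding.** Fix $L$. In the rest of this section, constants may depend on $L$ and $w$ but not on $\rho$. Put $B=\lfloor\rho^{1/(N+3)}\rfloor$.

Let each symbol $u_{m,z}\in\mathbb Z[c]^A$ have degree at most $L-1$ in each variable. Take its $AL^J$ coefficients to be independent and uniform on $\{0,\dots,B-1\}$, and take different symbols to be independent. Form $f_p$ and $g_q$ as in Lemma 4, over the ring $\mathbb Z[c]$.

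Node $p$ sends

$$X_p=\beta f_p(w),\qquad \beta=\alpha\sqrt\rho/B .$$

Since $\|f_p(w)\|=O(B)$, a sufficiently small constant $\alpha>0$ meets the power constraint.

**Step 4: decoding.** By (7),

$$
Y_q=\frac{\beta}{\Pi_q(\xi)}\,g_q(w)+Z_q.
$$

Each coordinate of $g_q$ lies in $\mathcal G_L$. Indeed, its degree in $x$ is less than $T$ by Lemma 4, and multiplication by $C_{qp}$ raises the degree in any $c_j$ by at most one. Its height is $O(B)$.

By (6), two different candidates for a coordinate of $g_q$ give noiseless outputs separated by at least a positive constant times

$$\sqrt\rho\,B^{-1-N/2}\ge B^{1/2}.$$

Nearest-point decoding at each antenna therefore recovers the polynomial $g_q$, with error probability tending to $0$ as $\rho\to\infty$.

The receiver then substitutes $x=z$. By (5) it obtains $C_{qp}u_{m,z}\in\mathbb Z[c]^A$. This determines $u_{m,z}$, because $\det C_{qp}\neq0$ in $\mathbb Z[c]$.

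**Step 5: the rate.** Let $\hat u$ be the resulting estimate of $u_{m,z}$ at any destination of $m$. Fano's inequality gives

$$I(u_{m,z};\hat u)\ge(1-o(1))\,AL^J\log B.$$

Give each stream an independent i.i.d. random outer code. Averaged over the other codebooks, the channel from $u_{m,z}$ to $\hat u$ is memoryless. So every rate below the smallest of these mutual informations is decodable at all destinations of $m$.

All streams thus simultaneously achieve pre-log

$$\frac{AL^J}{T(L+1)^J+3}.$$

This tends to $A/T$ as $L\to\infty$, which proves (b). ∎

## 5. Fading channels: proof of Theorem 1(c) and (d)

We group the time slots into $T$-tuples that look like samples of the artificial channel at $T$ points. If the points are close together, almost all slots can be grouped, but interpolation amplifies the noise. To obtain a bounded loss, we use closer and closer points for the slots that remain ungrouped.

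### 5.1 Decomposing the fading law

Let $\varepsilon_1,\varepsilon_2,\ldots\in(0,1]$. For $t=1,\dots,T$, define $x_{j,t}\in(0,1]$ and $\theta_{j,t}\in\mathbb R^{\mathcal F}$ by

$$
x_{j,t}=\frac{t\,\varepsilon_j}{T^2},\qquad (\theta_{j,t})_e=\log\frac{Q_e(0)}{Q_e(x_{j,t})}.
$$

The last quantity equals $-\sum_z\log(1+x_{j,t}/|z|)$, where $z$ runs over the at most $T$ roots of $Q_e$. Hence

$$
-\varepsilon_j\le(\theta_{j,t})_e\le0. \tag{8}
$$

**Lemma 5.** There are nonnegative measures $\mu_0=\mu,\mu_1,\mu_2,\dots$ and $\nu_1,\nu_2,\dots$ such that, for every $k\ge1$,

$$
\mu=\mu_k+\sum_{j=1}^k\frac1T\sum_{t=1}^T\tau_{\theta_{j,t}}\nu_j \tag{9}
$$

and

$$
\|\mu_k\|\le(T+1)^k\,\omega_\mu(\varepsilon_k),\qquad\|\nu_k\|\le\|\mu_{k-1}\|. \tag{10}
$$

*Proof.* Write $\bigwedge$ for the minimum of finitely many measures, that is, the pointwise minimum of their densities with respect to a common dominating measure. It commutes with each $\tau_\theta$ and satisfies

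$$
\Big\|\bigwedge_t\sigma_t-\bigwedge_t\sigma'_t\Big\|\le\sum_t\|\sigma_t-\sigma'_t\|. \tag{11}
$$

Define recursively

$$
\nu_j=\bigwedge_{t=1}^T\tau_{-\theta_{j,t}}\mu_{j-1},\qquad \mu_j=\mu_{j-1}-\frac1T\sum_{t=1}^T\tau_{\theta_{j,t}}\nu_j .
$$

For each $t$ we have $\tau_{\theta_{j,t}}\nu_j\le\mu_{j-1}$. Hence $\mu_j\ge0$ and $\|\nu_j\|\le\|\mu_{j-1}\|$. Identity (9) follows by telescoping.

The maps $\tau_\theta$ commute with each other and preserve total variation. So (11) gives $\omega_{\nu_j}\le T\omega_{\mu_{j-1}}$, and therefore $\omega_{\mu_j}\le(T+1)\,\omega_{\mu_{j-1}}$. By induction, $\omega_{\mu_j}\le(T+1)^j\omega_\mu$.

Finally, apply (11) with every $\sigma'_t$ equal to $\mu_{k-1}$, and use (8):

$$
\|\mu_k\|=\mu_{k-1}(\Omega)-\nu_k(\Omega)\le\|\nu_k-\mu_{k-1}\|\le T\,\omega_{\mu_{k-1}}(\varepsilon_k)\le(T+1)^k\omega_\mu(\varepsilon_k).
$$

This proves (10). ∎

### 5.2 Coding over the decomposition

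**Proposition 6.** There is a constant $\Gamma_0$, independent of $\rho$, $k$ and the sequence $(\varepsilon_j)$, with the following property. For every $\rho\ge1$ and $k\ge1$, all streams can simultaneously have rate

$$
\frac AT\Big[(1-\|\mu_k\|)\log\rho-2(T-1)\sum_{j=1}^k\|\nu_j\|\log\frac1{\varepsilon_j}-\Gamma_0\Big]^+. \tag{12}
$$

*Proof.* The positive constants $\alpha,\kappa_1,\kappa_2$ below depend only on $A$, the topology, the message sets and the sets $\Lambda_m$.

**Step 1: labelling the slots.** For now, let the nodes share independent uniform random variables, one per slot. They use these to give a slot with state $H$ the label $(j,t)$, for $j\le k$ and $t\le T$, with probability

$$\frac1T\,\frac{d(\tau_{\theta_{j,t}}\nu_j)}{d\mu}(H).$$

By (9), these derivatives exist and the probabilities sum to at most one. Unlabelled slots are not used.

For a slot labelled $(j,t)$, put $C=\tau_{-\theta_{j,t}}H$. In the reciprocal setting, extend $C$ to the reverse links by transposition. For every Borel set $U\subseteq\Omega$,

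$$\Pr[\text{the label is }(j,t)\text{ and }C\in U]=\nu_j(U)/T.$$

In such a slot,

$$
H_e=\frac{Q_e(0)}{Q_e(x_{j,t})}\,C_e\qquad\text{for every }e\in\mathcal E. \tag{13}
$$

As before, the reverse links satisfy this because $Q_{pq}=Q_{qp}$.

Let $\varphi(C)=\log(1+\max_e\|C_e^{-1}\|^2)$. By (8), $\varphi(C)\le\varphi(\tau_{\theta_{j,t}}C)$. So (9) and (2) give

$$
\sum_{j\le k}\int\varphi\,d\nu_j\le\int\varphi\,d\mu<\infty. \tag{14}
$$

**Step 2: forming blocks.** Partition $\Omega$ into countably many Borel cells, such that any two points $C,C'$ in one cell satisfy $\max_e\|C_e-C'_e\|\le\rho^{-1/2}$.

A *class* is a pair $(j,U)$, where $j\le k$ and $U$ is a cell with $\nu_j(U)>0$. For each class, choose a representative $\hat C\in U$ with

$$
\nu_j(U)\,\varphi(\hat C)\le\int_U\varphi\,d\nu_j . \tag{15}
$$

The $i$-th *block* of class $(j,U)$ consists of $T$ slots: for each $t$, the $i$-th slot that has label $(j,t)$ and $C\in U$.

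An i.i.d. sequence takes independent values at its successive visits to disjoint sets, and each value has the corresponding conditional law. Hence the blocks of a class have i.i.d. channel states. By the law of large numbers, the number of them completed by time $n$ is $(\nu_j(U)/T+o(1))n$ almost surely.

**Step 3: one block.** Fix a class and write $x_t=x_{j,t}$. Let the symbols $u_{m,z}$ be independent $\mathcal{CN}(0,\alpha\rho I_A)$ vectors. In the slot labelled $(j,t)$, node $p$ sends $X_p=f_p(x_t)$. This rule is causal.

The polynomials $\ell_{m,z}$ are bounded on $[0,1]$. We may therefore fix $\alpha$ so that the expected total power in every slot is at most $\rho/2$.

Form $g_q$ as in Lemma 4, over $\mathbb C$, using the matrices $Q_e(0)\hat C_e$. By (13), the output in slot $t$ of the block is

$$
Y_{q,t}=\frac{g_q(x_t)}{\Pi_q(x_t)}+\tilde Z_{q,t},
$$

where

$$
\tilde Z_{q,t}=Z_{q,t}+\sum_{p:(q,p)\in\mathcal E}\frac{Q_{qp}(0)}{Q_{qp}(x_t)}\big(C_{qp}^{(t)}-\hat C_{qp}\big)f_p(x_t)
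$$

and $C^{(t)}\in U$ is the value of $C$ in that slot. The ratios in this sum lie in $(0,1]$. The cell size and the Cauchy–Schwarz inequality give

$$\mathbb E\|\tilde Z_{q,t}\|^2\le A+|\mathcal V|.$$

Let $(m,z)$ be a stream from $p$ that is wanted by $q$. Since $\deg g_q<T$, Lagrange interpolation gives

$$
g_q(z)=\sum_{t=1}^T\eta_t\,g_q(x_t),\qquad \eta_t=\prod_{s\ne t}\frac{z-x_s}{x_t-x_s},\qquad|\eta_t|\le\Big(\frac{(|z|+1)T^2}{\varepsilon_j}\Big)^{T-1}.
$$

Receiver $q$ computes

$$
\hat u=\big(\lambda_{q,m,z}\,Q_{qp}(0)\,\hat C_{qp}\big)^{-1}\sum_{t=1}^T\eta_t\,\Pi_q(x_t)\,Y_{q,t}.
$$

By (5), the error $\hat u-u_{m,z}$ is the same expression with $\tilde Z_{q,t}$ in place of $Y_{q,t}$. Therefore

$$
\mathbb E\|\hat u-u_{m,z}\|^2\le\kappa_1\,\varepsilon_j^{-2(T-1)}\exp\varphi(\hat C).
$$

The inequality $I(u;\hat u)\ge h(u)-h(u-\hat u)$ holds even when the error depends on $u$. Together with the Gaussian maximum-entropy bound, it gives

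$$
I(u_{m,z};\hat u)\ge A\Big[\log\rho-2(T-1)\log\frac1{\varepsilon_j}-\varphi(\hat C)-\kappa_2\Big]^+ . \tag{16}
$$

This bound is the same for all streams and destinations.

**Step 4: outer codes.** Keep any finite set of classes, and stay silent in all other slots. Split each stream among the kept classes. For each stream and class, use an independent i.i.d. Gaussian codebook whose length is an arbitrarily small fraction below $n\nu_j(U)/T$. With probability tending to one, all the required blocks are complete by time $n$.

Averaged over the other codebooks, the channel $u_{m,z}\mapsto\hat u$ is memoryless across the blocks of a class. By the random coding theorem, any rate per block below (16) has vanishing average error probability at every destination. Classes for which (16) is zero are given rate zero.

By Markov's inequality, a realization of the codebooks and shared random variables meets the power constraint with probability at least $1/2$. Hence some realization meets it and also has vanishing error probability. We fix that realization as part of the code, which removes the shared randomness.

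Finally, let the finite set of classes increase to the set of all classes. Sum (16) with weights $\nu_j(U)/T$. Using (14), (15) and $\sum_{j\le k}\|\nu_j\|=1-\|\mu_k\|$, we obtain (12) with $\Gamma_0=\kappa_2+\int\varphi\,d\mu$. ∎

### 5.3 Choosing the scales

**Proof of (c).** If $\mu$ has a density, then $\omega_\mu(\delta)\to0$ as $\delta\to0$. This is clear for continuous compactly supported densities. It follows in general by $L^1$ approximation, since each $\tau_\theta$ is an isometry.

For large $\rho$, take $k=1$ and $\varepsilon_1=1/\log\rho$. By (10), the rate (12) is at least

$$
\frac AT\Big[\log\rho-(T+1)\,\omega_\mu(1/\log\rho)\log\rho-2(T-1)\log\log\rho-\Gamma_0\Big].
$$

This equals $\frac AT\log\rho-o(\log\rho)$. ∎

**Proof of (d).** Put $b=(2(T+1))^{1/\gamma}$ and $\varepsilon_j=\exp(-b^j)$. By (3) and (10),

$$\|\mu_j\|\le K_0(T+1)^jb^{-j(1+\gamma)}=K_0(2b)^{-j}.$$

Since $\|\nu_1\|\le1$ and $\|\nu_{j+1}\|\le\|\mu_j\|$,

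$$
\sum_{j\ge1}\|\nu_j\|\log\frac1{\varepsilon_j}\le b+\sum_{j\ge1}K_0(2b)^{-j}b^{j+1}=b(1+K_0).
$$

Fix $\rho$ and let $k\to\infty$ in (12). Since $\mathcal C(\rho)$ is closed, every stream can have rate

$$\frac AT\big[\log\rho-2(T-1)b(1+K_0)-\Gamma_0\big]^+.$$

The subtracted constant does not depend on $\rho$. Taking its maximum over the vertices of $\mathcal P_*$ proves (d). ∎

## 6. The converse: proof of Theorem 1(a)

Fix $(q,p)\in\mathcal E$. Partition the messages into

$$\mathcal M_1=\mathrm{In}(q),\qquad\mathcal M_2=\mathrm{Out}(p)\setminus\mathrm{In}(q),\qquad\mathcal M_0=\mathcal M\setminus(\mathcal M_1\cup\mathcal M_2).$$

Let $\mathbf W_j$ be the tuple of messages in $\mathcal M_j$, and let $R^{(j)}$ be their total rate. Write $X,Y,Z$ for the stacked signals of all nodes. All entropies and mutual informations below are conditioned on $\mathbf H^n$.

Node $q$'s own messages lie in $\mathcal M_0$. Each message in $\mathcal M_2$ is decoded by some node other than $p$, and that node's own messages lie in $\mathcal M_0\cup\mathcal M_1$. Fano's inequality therefore gives

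$$
nR^{(1)}-o(n)\le I(\mathbf W_1;Y_q^n\mid \mathbf W_0)\le h(Y_q^n)-h(Y_q^n\mid\mathbf W_0,\mathbf W_1), \tag{17}
$$

$$
nR^{(2)}-o(n)\le I(\mathbf W_2;Y^n\mid\mathbf W_0,\mathbf W_1)=h(Y^n\mid\mathbf W_0,\mathbf W_1)-h(Z^n). \tag{18}
$$

The equality in (18) holds because all the messages, together with $Y^{i-1}$, determine $X(i)$.

For $r\ne q$, put $G_r=H_{rp}H_{qp}^{-1}$. Then $Y_r-G_rY_q$ equals $Z_r-G_rZ_q$ plus a linear function of the inputs of nodes other than $p$. At time $i$, those inputs are determined by $(\mathbf W_0,\mathbf W_1,Y^{i-1})$. The chain rule, together with the fact that conditioning reduces entropy, gives

$$
h(Y^n\mid\mathbf W_0,\mathbf W_1)\le h(Y_q^n\mid\mathbf W_0,\mathbf W_1)+\sum_{i=1}^n\sum_{r\ne q}h\big(Z_r(i)-G_r(i)Z_q(i)\big).
$$

Substitute this into (18) and add (17):

$$
n\big(R^{(1)}+R^{(2)}\big)-o(n)\le h(Y_q^n)-h(Z_q^n)+n\sum_{r\ne q}\mathbb E\log\det(I+G_rG_r^*).
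$$

The last sum is finite by (2), and it does not depend on $\rho$.

Let $P_i=\mathbb E[\|X(i)\|^2\mid\mathbf H^n]$. The Gaussian maximum-entropy bound gives

$$
h(Y_q^n)-h(Z_q^n)\le A\sum_{i=1}^n\mathbb E\log\big(1+\|\mathbf H(i)\|^2P_i\big).
$$

By the inequality $1+st\le(1+s)(1+t)$ and Jensen's inequality, the right side is at most

$$nA\,\mathbb E\log(1+\|\mathbf H\|^2)+nA\log(1+\rho).$$

Hence, for $\rho\ge1$ and a constant $\Gamma$ that can be chosen uniformly over $(q,p)\in\mathcal E$,

$$\sum_{m\in\mathrm{Out}(p)\cup\mathrm{In}(q)}R_m\le A\log\rho+\Gamma .$$

This proves (a) and completes the proof of Theorem 1. ∎

## 7. Scope

The constants $\Gamma$ and $\Gamma'$ depend on the network and the fading law, and we have not optimized them. For constant channels we prove only an $o(\log\rho)$ gap. We do not treat terminals with unequal numbers of antennas.

In the reciprocal setting we determine the symmetric part of the region, but not the asymmetric part. The symmetric part suffices for the sum DoF on every graph, because $\mathcal P$ is convex and invariant under $d_{qp}\leftrightarrow d_{pq}$. When the sources and destinations are disjoint, as in the main theorem of [1], physical reciprocity imposes no relation among the links in $\mathcal E$. The general setting then applies, and the whole region is determined.
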